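% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\TagsOnRight
\NoBlackBoxes
\loadmsbm

\define\R{{\Bbb R}}
\define\Q{{\Bbb Q}}
\define\C{{\Bbb C}}
\define\M{\Cal M}
\define\A{\Cal A}
\define\G{\text{\rm G}}
\define\HH{\bold H}
\define\SL{\text{\rm SL}}
\define\fg{\frak g}
\define\fh{\frak h}
\define\fp{\frak p}
\define\ff{\frak f}
\define\fn{\frak n}
\define\fz{\frak z}
\define\ad{\operatorname{ad}}
\define\Ad{\operatorname{Ad}}

\topmatter
\title $\SL_2$-Orbits of Mixed Hodge Structure without Nahm's Equations
\endtitle

\abstract We give a short proof of Pearlstein's $\SL_2$-orbit theorem for
degenerations of mixed Hodge structure, which contains the 1-variable theorem
of Schmid and Cattani--Kaplan--Schmid. The function that compares a nilpotent
orbit with its split orbit is obtained from the inverse function theorem and
one regular linear differential equation. Its properties follow from the
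$sl_2$-weights of its Taylor coefficients. We use neither Nahm's equations nor
the pure case of the theorem.
\endabstract
\endtopmatter

\document

\head \S 1.\quad Introduction \endhead

Let $\Cal V$ be a variation of polarized Hodge structure with unipotent
monodromy over the punctured disk. Schmid [S] described its degeneration in
two steps. The period map is first approximated by a nilpotent orbit
$e^{zN}.F$, and this is then compared with an orbit $e^{zN}.\hat F$ that comes
from a representation of $\SL_2(\R)$. In the form given to it by Cattani,
Kaplan and Schmid [CKS], the comparison is an identity
$$
   e^{iyN}.F = g(y)e^{iyN}.\hat F,
$$
where $g(y)$ is a real automorphism given by a convergent series in $y^{-1}$,
whose $k$-th coefficient is annihilated by $(\ad N)^{k+1}$.

In [P, Theorem (4.2)], Pearlstein extended this result to admissible nilpotent
orbits of graded-polarized mixed Hodge structure of the following two types:
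\roster
\item"(I)" only two adjacent weights $\ell$, $\ell-1$ occur;
\item"(II)" only the weights $2\ell$, $2\ell-1$, $2\ell-2$ occur, and the outer
graded pieces are of type $(\ell,\ell)$ and $(\ell-1,\ell-1)$.
\endroster
These cover 1-motives and the biextensions that compute archimedean heights.

The proofs in [S], [CKS] and [P] construct $g$ from a series solution of Nahm's
equations, or of an extension of them. In [CKS] and [P], the recursion for the
series is diagonalized by Casimir operators, its obstructions are shown to
vanish, and convergence is proved by majorization. The free parameters must
then be matched with the given orbit, which requires the classification of
Hodge representations of $sl_2$. Kato, Nakayama and Usui [KNU] later treated
arbitrary weight filtrations and several variables, building on the theorem of
[CKS]. In the pure case, Sabbah and Schnell [SS] found a much easier proof of a
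version with a weaker degree of approximation.

In this article we prove the theorem of [P], with the same function $g$, by a
direct construction [Theorem (4.1)]. To outline it, suppose that the orbit is
of type (I). Write $F=e^{i\delta}.\hat F$, let $(N,H,N^+)$ be the $sl_2$-triple
of the split orbit, and put $F_o=e^{iN}.\hat F$ and $t=y^{-1/2}$. Then
$$
   e^{iyN}.F = t^He^{i\delta(t)}.F_o,\qquad \delta(t)=t^{-H}\delta\,t^H.
   \tag 1.1
$$
Here $\delta(t)$ is a polynomial without constant term, and its $n$-th
coefficient is a lowest weight vector of weight $-n$. By the inverse function
theorem, $e^{i\delta(t)}.F_o=u(t).F_o$ for a real automorphism
$u(t)=\sum u_nt^n$. The $u_n$ are computed from $\delta(t)$ by products, complex
conjugation and Hodge projections at $F_o$. These operations all preserve the
class of series whose $n$-th coefficient lies in an $sl_2$-module with weights
among $-n,-n+2,\dots,n$. Hence $g=t^Hu(t)t^{-H}$ is a convergent series in
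$t^2=y^{-1}$ whose $k$-th coefficient is annihilated by $(\ad N)^{k+1}$. Since
we start from the given orbit, there are no obstructions to check and no
parameters to match.

In \S 2--3 we recall the objects that enter the statement, which is given in
\S 4. The construction just described is carried out in \S 5. In \S 6 we compute
$\zeta=\log g(\infty)$ by counting the zeros of a polynomial.

Several ingredients are borrowed. The rescaling (1.1) goes back to [S] and
[CKS], and rescaling is central to [SS]. Local factorizations like the one in
\S 5 appear in [KP, \S 2] and [P, \S 2]. The bound on the weights is the one
that [CKS, \S 6] and [P, \S 8] establish for solutions of Nahm's equations, and
the passage from it to the expansion of $g$ and to the formula for $e^{i\delta}$
follows those papers. The polynomials in (6.4) and the triangular inversion
after it correspond to [CKS, Lemma (6.60)]. The interpretation of $\delta$ as a
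holonomy appears in the work of Goncharov [Go] and Kapranov [Ka]. What we add is
the observation that the weight bound already holds for the local
factorization, together with the derivation of (6.4) from Lemma (6.2).

\head \S 2.\quad Preliminary Remarks \endhead

Let $V$ be the complexification of a finite dimensional real vector space with
an increasing filtration $W$ and non-degenerate $(-1)^k$-symmetric forms $Q_k$
on $Gr^W_k$. Let $\M$ be the space of filtrations $F$ such that $(F,W)$ is a
mixed Hodge structure with prescribed Hodge numbers, graded-polarized by the
$Q_k$. We always assume that $\M$ is of type (I) or (II).

Let $\G_\C$ be the group of automorphisms of $V$ that preserve $W$ and the $Q_k$,
and let $\G_\R$ be its subgroup of real elements. Their Lie algebras are
$\fg_\C$ and $\fg_\R$, and $\check\M=\G_\C.\M$. Define
$$
\gathered
  \fz=\{\,X\in gl(V)\mid X(W_k)\subseteq W_{k-2}\text{ for all }k\,\},\\
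  \HH=\{\,g\in\G_\C\mid \bar g-g\in\fz\,\},\qquad
  \fh=Lie(\HH)=\fg_\R+\fz .
\endgathered \tag 2.1
$$
Thus $\HH$ is the group of [P], consisting of the elements that are real on
every $W_k/W_{k-2}$. It preserves $\M$. In type (I) we have $\fz=0$, and in type
(II) we have $\fz=\text{Hom}(Gr^W_{2\ell},Gr^W_{2\ell-2})$.

A mixed Hodge structure $(\hat F,M)$ on $V$ is {\it split over} $\R$ if $V$ is
the direct sum of the spaces
$I^{p,q}=\hat F^p\cap\overline{\hat F^q}\cap M_{p+q}$. In that case $gl(V)$ is
bigraded too, and
$$
   \Lambda=\Lambda^{-1,-1}_{(\hat F,M)}=\bigoplus_{r,s<0}gl(V)^{r,s}
$$
is a nilpotent associative algebra. No non-zero element of $\Lambda$ preserves
$\hat F$.

\proclaim{Theorem 2.2 (Deligne) [CKS, (2.20)]} Every real mixed Hodge structure
$(F,M)$ can be written uniquely as $(e^{i\delta}.\hat F,M)$, with $(\hat F,M)$
split over $\R$ and $\delta$ a real element of $\Lambda^{-1,-1}_{(\hat F,M)}$.
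The operator $\delta$ is compatible with morphisms, tensor products and Tate
twists.
\endproclaim

\head \S 3.\quad Split Orbits \endhead

\definition{Definition 3.1} Let $F\in\check\M$ and let $N\in\fg_\R$ be
nilpotent. Then $e^{zN}.F$ is an {\it admissible nilpotent orbit} if
$N(F^p)\subseteq F^{p-1}$ for all $p$, if $e^{zN}.F\in\M$ for
$\text{Im}(z)$ large, and if the relative weight filtration $M=M(N,W)$ exists.
\enddefinition

We fix such an orbit. Theorem (2.2) and the next two theorems are the only
results of Hodge theory that we quote. All three are needed in order to state
the $\SL_2$-orbit theorem.

\proclaim{Theorem 3.2 (Schmid, Deligne) [S, (6.16)] [SZ, Appendix]} The pair
$(F,M)$ is a mixed Hodge structure. Relative to it, $N$ is a
$(-1,-1)$-morphism, each $W_k$ is a substructure, and each $Q_k$ is a morphism
to $\R(-k)$.
\endproclaim

\remark{Remark} Schmid deduced the pure case of (3.2) from his $\SL_2$-orbit
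theorem. A proof independent of that theorem is given in [SS].
\endremark

From now on $\delta$, $\hat F$, $I^{p,q}$ and $\Lambda$ refer to $(F,M)$. By
functoriality, $\delta\in\fg_\R$ and $[\delta,N]=0$, so the assertions of (3.2)
also hold for $(\hat F,M)$. Let $P$ act on $I^{p,q}$ as multiplication by $p$.
Then $\bar P$ acts as multiplication by $q$, and $Y_M=P+\bar P$ is a grading
of $M$.

\proclaim{Theorem 3.3 (Deligne) [Sch] [KP, Appendix] [BP, \S 2]} There is a
unique grading $Y$ of $W$ which commutes with $Y_M$ and has the following
property. Write $N=\sum_{j\ge0}N_{-j}$ with $[Y,N_{-j}]=-jN_{-j}$, and put
$H=Y_M-Y$. Then there is an operator $N_0^+$ such that
$$
  [H,N_0]=-2N_0,\quad [H,N_0^+]=2N_0^+,\quad [N_0^+,N_0]=H,\quad
  [N-N_0,N_0^+]=0.
$$
This grading is real and preserves each $I^{p,q}$. The triple $(N_0,H,N_0^+)$
lies in $\fg_\R$, and $N_{-1}=0$.
\endproclaim

In our situation, the decompositions of $N$ and $\delta$ under $\ad Y$ are
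$$
   N=N_0+N_{-2},\qquad \delta=\delta_0+\delta_{-1}+\delta_{-2},
   \qquad N_{-2},\,\delta_{-2}\in\fz .
$$
We write $\delta^{r,s}$ and $\delta^{r,s}_{-w}$ for the components of $\delta$
and $\delta_{-w}$ in $gl(V)^{r,s}$. Since the $Q_k$ are morphisms,
$P-Y/2\in\fg_\C$. As $\ad Y$ preserves $\fg_\C$, so do $\ad P$ and $\ad\bar P$.

The operator $P-H/2$ commutes with $N_0$ and $H$. It is therefore a lowest
weight vector of weight zero, and commutes with $N_0^+$ as well. The same holds
for its conjugate. Hence $N_0^+$ is of type $(1,1)$, and $Y$ commutes with the
triple. Define
$$
   F_o=e^{iN_0}.\hat F,\qquad c=e^{iN_0}e^{iN_0^+/2},\qquad P_o=cPc^{-1}.
$$

\proclaim{Lemma 3.4} The space $F_o^p$ is the sum of the eigenspaces of $P_o$
with eigenvalue at least $p$, and $\bar P_o=Y-P_o$. Say that $X\in gl(V)$ has
{\rm type $(r,s)$ at $F_o$} if $[P_o,X]=rX$ and $[\bar P_o,X]=sX$. Then:
\roster
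\item"(a)" $\fg_\C$ is the direct sum of its subspaces $\fg_o^{r,s}$ of type
$(r,s)$ at $F_o$, with $r+s\le0$;
\item"(b)" $H\in\fg_o^{1,-1}\oplus\fg_o^{-1,1}$;
\item"(c)" $\fz$ commutes with itself, with $N_0$, $H$, $N_0^+$, and with
every $\delta^{r,s}_{-w}$;
\item"(d)" $\fz=\bigoplus_{r+s\le-2}\fg_o^{r,s}=\fg_o^{-1,-1}$, and
$\fz\subseteq gl(V)^{-1,-1}$.
\endroster
\endproclaim

\demo{Proof} Since $N_0^+$ preserves $\hat F$, we have $F_o=c.\hat F$, which
gives the first assertion. A calculation in $sl_2$ shows that $cHc^{-1}$ equals
$Z=i(N_0-N_0^+)$. Therefore
$$
   P_o=(P-H/2)+Z/2 .
$$
As $\bar Z=-Z$, we get $P_o+\bar P_o=Y$. So $P_o$ and $\bar P_o$ are commuting
semisimple operators that normalize $\fg_\C$, and (a) follows. On the span of
the triple, $\ad P_o=-\ad\bar P_o=\frac12\ad Z$. Since $(\ad Z)^2H=4H$, we
obtain (b).

The first equality in (d) holds because $Y$ grades $W$. For the rest we may
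assume type (II). The filtration $\hat F\in\check\M$ has a single jump on each
of $Gr^W_{2\ell}$ and $Gr^W_{2\ell-2}$, so $P$ acts there by the scalars $\ell$
and $\ell-1$. The operators $N_0$, $N_0^+$ and $\delta^{r,s}_{-w}$ shift the
eigenvalues of $P$, so they induce zero on these two spaces. So do
$H=[N_0^+,N_0]$ and the elements of $\fz$. This proves (c). It follows that
$\ad P_o=\ad P=-1$ on $\fz$, and conjugation completes the proof of (d).
\qed\enddemo

Let $\fn=\bigoplus_{r<0\le s}\fg_o^{r,s}$. By the lemma,
$\fg_\C=\fn\oplus\bar\fn\oplus\fg_o^{0,0}\oplus\fz$. The stabilizer of $F_o$ in
$\fg_\C$ is $\ff=\bar\fn\oplus\fg_o^{0,0}$. Let $\pi_0$ be the projection onto
$\fg_o^{0,0}$, and put
$$
   \fp=\fh\cap\ker\pi_0=\{\,X+\bar X\mid X\in\fn\,\}\oplus\fz .
$$
Then $H\in\fp$. As real vector spaces,
$$
   \fg_\C=\fp\oplus\ff,\qquad\text{with projection}\quad
   \pi_\fp(X)=X_\fn+\overline{X_\fn}+X_\fz . \tag 3.5
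$$

\head \S 4.\quad The $\SL_2$-Orbit Theorem \endhead

By a {\it universal polynomial} we mean a formal $\Q(i)$-linear combination of
monomials whose coefficients do not depend on the orbit, and in which only
finitely many monomials are non-zero for any given orbit.

\proclaim{Theorem 4.1 [P]} Let $e^{zN}.F$ be an admissible nilpotent orbit of
type {\rm (I)} or {\rm (II)}. There are an element
$\zeta\in\fh\cap\ker(\ad N)\cap\Lambda$ and a real analytic function
$g:(y_o,\infty)\to\HH$ with the following properties.
\roster
\item"(a)" $e^{iyN}.F=g(y)e^{iyN}.\hat F$.
\item"(b)" Near $\infty$ there are convergent expansions
$$
   g(y)=e^\zeta\Bigl(1+\sum_{k>0}g_ky^{-k}\Bigr),\qquad
   g^{-1}(y)=\Bigl(1+\sum_{k>0}f_ky^{-k}\Bigr)e^{-\zeta},
$$
with $g_k,f_k\in\ker(\ad N_0)^{k+1}\cap\ker(\ad N_{-2})$.
\item"(c)" $e^{i\delta}=e^\zeta\bigl(1+\sum_{k>0}\frac{(-i)^k}{k!}
(\ad N_0)^kg_k\bigr)$.
\item"(d)" The function $h(y)=g(y)e^{iyN_{-2}}y^{-H/2}$ satisfies
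$h^{-1}\,dh/dy\in\fp$.
\endroster
These conditions determine $g$ for large $y$. Furthermore:
\roster
\item"(e)" $g_k$ and $f_k$ are universal non-commutative polynomials in the
elements $(\ad N_0^+)^j\delta^{r,s}_{-w}$, where $j\ge0$ and $w=0,1$.
\item"(f)" $\zeta=i\delta_{-2}+L$, where $L$ is a universal Lie polynomial in
the $\delta^{r,s}$. In type {\rm (I)}, $\zeta=L$.
\endroster
\endproclaim

\remark{Remark} Condition (d) says that $h$ is tangent to the connection of
[P, Theorem (6.10)]. This is the sense in which $g$ is distinguished in [P]. By
uniqueness, our $g$ and $\zeta$ are the ones constructed there.
\endremark

In [P], parts (e) and (f) are phrased simply in terms of the Hodge components of
$\delta$. The next example shows that these components must be understood as
separated by their $Y$-weight, as they are above.

\example{Example 4.2} Let $V$ be pure of weight 1, with a real basis
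$e\in I^{1,1}$, $f=Ne\in I^{0,0}$, and let $\delta=\lambda N$ with
$\lambda\in\R$. Then (a)--(d) hold with
$$
   g(y)=(1+\lambda/y)^{-H/2},\qquad \zeta=0,\qquad
   g_1=-\tfrac12[N_0^+,\delta].
$$
Next, adjoin a real vector $v\in I^{1,1}$ of $W$-weight 2 with $Nv=0$, and take
instead $\delta v=\lambda f$, $\delta e=\delta f=0$. Then $e^{iyN}.F^1$ is
spanned by $e+iyf$ and $v-\lambda e/y$, and (a)--(d) hold with
$$
   g(y)=1+g_1y^{-1},\qquad \zeta=0,\qquad g_1=-[N_0^+,\delta].
$$
In both cases $\delta=\delta^{-1,-1}$, so a universal formula for $g_1$ has to
distinguish $\delta_0$ from $\delta_{-1}$. Finally, if $N=0$ in type (II), then
$\delta=\delta^{-1,-1}_{-2}$ and (c) forces $\zeta=i\delta$. This accounts for
the first term in (f).
\endexample

We prove (f) in \S 6 and everything else in \S 5.

\head \S 5.\quad Construction of $g(y)$ \endhead

Let $p,q\ge1$, let $w\in\{0,1\}$, and put $n=p+q-w\ge1$. By (3.4c), $\delta$
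commutes with $N_0=N-N_{-2}$. Since $N_0$ is an eigenvector of $\ad P$,
$\ad\bar P$ and $\ad Y$, the component $\delta^{-p,-q}_{-w}$ also commutes with
$N_0$. As $H=Y_M-Y$, this component is zero or a lowest weight vector of weight
$-n$. We call the elements
$$
   d_j=(\ad N_0^+)^j\,\delta^{-p,-q}_{-w},\qquad 0\le j\le n,
$$
{\it letters of degree} $n$. With $d_{-1}=d_{n+1}=0$, they satisfy
$$
\gathered
  [N_0^+,d_j]=d_{j+1},\qquad [N_0,d_j]=j(n+1-j)d_{j-1},\\
  [H,d_j]=(2j-n)d_j,\qquad [P,d_j]=(j-p)d_j,\qquad [Y,d_j]=-wd_j .
\endgathered \tag 5.1
$$
Complex conjugation permutes the letters by exchanging $p$ and $q$.

A {\it word} is a product of letters, and its degree is the sum of their
degrees. Let $\A_n\subseteq gl(V)$ be the complex span of the words of degree
$n$, with $\A_0=\C\cdot1$. Then $\A_m\A_n\subseteq\A_{m+n}$, and $\A_n$ commutes
with $\fz$ by (3.4c). We write $[X]_j$ for the component of $X$ of weight $j$
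under $\ad H$.

\proclaim{Lemma 5.2}
\roster
\item"(a)" The weights of $\A_n$ are among $-n,-n+2,\dots,n$. For $n>0$, its
elements of weight $-n$ lie in $\Lambda\cap\ker(\ad N_0)$.
\item"(b)" $\A_n$ is stable under the adjoint action of the triple, under
conjugation, under $X\mapsto[X]_j$, and under projection to each type at $F_o$.
These operations take universal polynomials in the letters to universal
polynomials in the letters.
\endroster
\endproclaim

\demo{Proof} Weights add under multiplication. A word of degree $n$ has weight
$-n$ only if each of its letters has $j=0$, and such letters lie in the algebra
$\Lambda\cap\ker(\ad N_0)$. This proves (a).

By (5.1) and the Leibniz rule, (b) holds for the action of the triple, and hence
for $\Ad(c^{\pm1})$. It is clear for conjugation. It holds for the
eigenprojections of $\ad H$, $\ad P$ and $\ad Y$, because each word is an
eigenvector of all three. Finally, the projections to the types at $F_o$ are the
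conjugates by $\Ad(c)$ of the joint eigenprojections of $\ad P$ and $\ad Y$.
\qed\enddemo

Call a convergent power series $a(t)=\sum_{n\ge0}a_nt^n$ in a real variable $t$
{\it adapted} if $a_n\in\A_n$ for all $n$. The adapted series form an algebra. It
contains $e^a$ if $a_0=0$ and $a^{-1}$ if $a_0=1$, and it is stable under the
derivation
$$
   D=t\frac{d}{dt}+\ad H .
$$
With $\delta'=\delta_0+\delta_{-1}$, the basic example is the $\fg_\R$-valued
polynomial
$$
   \delta(t)=t^{-H}\delta'\,t^H
   =\sum_{p,q\ge1}\ \sum_{w=0,1}t^{p+q-w}\,\delta^{-p,-q}_{-w}.
$$

\proclaim{Lemma 5.3} There is an adapted series $u(t)$ with values in $\HH$ such
that
$$
   u(0)=1,\qquad u(t).F_o=e^{i\delta(t)}.F_o,\qquad u^{-1}Du\in\fp .
$$
Its coefficients are universal polynomials in the letters.
\endproclaim

\demo{Proof} By (3.5) and the real analytic inverse function theorem, for small
$t$ we can write
$$
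   e^{i\delta(t)}=e^{X(t)}e^{S(t)},\qquad X(t)\in\fp,\quad S(t)\in\ff,
$$
with $X$ and $S$ analytic and zero at $t=0$. Compare coefficients of $t^n$. This
expresses $X_n+S_n$ as the $n$-th coefficient of $e^{i\delta(t)}$, minus a fixed
rational combination of products of two or more of the $X_m$, $S_m$ with indices
adding up to $n$. By induction, $X_n+S_n$ is a universal element of $\A_n$. By
(3.5) and (5.2b), so is $X_n=\pi_\fp(X_n+S_n)$, and hence so is $S_n$. Thus
$v=e^X$ has all the required properties, except perhaps $v^{-1}Dv\in\fp$.

The series $a=v^{-1}Dv$ is adapted, takes values in $\fh$, and vanishes at $0$.
Let $K$ be the centralizer of $P_o$ in $\G_\R$. It fixes $F_o$ and preserves
$\fp$, and its Lie algebra is $\fg_\R\cap\fg_o^{0,0}=\pi_0(\fh)$. The linear
equation
$$
   \frac{d\kappa}{dt}=-\frac{\pi_0(a)}{t}\,\kappa,\qquad\kappa(0)=1,
$$
is regular at $0$, so it has an analytic solution with values in $K$. The
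recursion $n\kappa_n=-\sum_{m=1}^n\pi_0(a_m)\kappa_{n-m}$ shows that $\kappa$ is
adapted, with universal coefficients. Put $u=v\kappa$. Since $H\in\fp$,
$$
   u^{-1}Du=\kappa^{-1}\bigl(a-\pi_0(a)+H\bigr)\kappa-H\in\fp .\qed
$$
\enddemo

\proclaim{Lemma 5.4} Let $a(t)$ be adapted and let $t=y^{-1/2}$. For large $y$
there is a convergent expansion
$$
   t^Ha(t)t^{-H}=\sum_{k\ge0}a_{(k)}y^{-k},\qquad
   a_{(k)}=\sum_{n\ge k}[a_n]_{2k-n},
$$
in which each $a_{(k)}$ is a finite sum. The elements $a_{(0)}-a_0$ and
$(\ad N_0)^ka_{(k)}$, for $k>0$, lie in $\Lambda\cap\ker(\ad N_0)$.
\endproclaim

\demo{Proof} The operator $\ad H$ has finitely many eigenvalues, so the left
side is a finite sum $\sum_jt^j[a(t)]_j$ of convergent series. By (5.2a), the
term $t^{n+j}[a_n]_j$ vanishes unless $n+j=2k$ with $0\le k\le n$. This gives the
expansion. The element $(\ad N_0)^k[a_n]_{2k-n}$ of $\A_n$ has weight $-n$, so
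the last assertion also follows from (5.2a).
\qed\enddemo

\demo{Proof of Theorem {\rm (4.1)}, parts {\rm (a)--(e)}} Let $u$ be as in (5.3),
put $t=y^{-1/2}$, and define the $\HH$-valued function
$$
   g(y)=e^{i\delta_{-2}}\,t^Hu(t)\,t^{-H}.
$$
By (3.4c), the elements $\delta_{-2}$ and $N_{-2}$ commute with all the operators
below. In particular,
$$
   h(y)=e^{i\delta_{-2}+iyN_{-2}}\,t^Hu(t),\qquad
   h^{-1}\frac{dh}{dy}=iN_{-2}-\frac{H+u^{-1}Du}{2y}. \tag 5.5
$$
The last expression lies in $\fp$, which proves (d). Since $t^H$ fixes $\hat F$
and $t^HN_0t^{-H}=yN_0$, we have $t^H.F_o=e^{iyN_0}.\hat F$. Therefore
$$
   g(y)e^{iyN}.\hat F=h(y).F_o
   =e^{i\delta_{-2}+iyN_{-2}}e^{i\delta'}t^H.F_o
   =e^{i\delta}e^{iyN}.\hat F=e^{iyN}.F,
$$
which proves (a).

Apply (5.4) to $u$ and $u^{-1}$. The element $u_{(0)}=\lim t^Hut^{-H}$ lies in
$1+\Lambda\cap\ker(\ad N_0)$, so it is a unipotent element of $\G_\C$. It is
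real, because $\bar u_n-u_n$ lies in $\fz$, which has weight $0$. Since $\G_\R$
is algebraic, $\zeta'=\log u_{(0)}$ belongs to
$\fg_\R\cap\Lambda\cap\ker(\ad N_0)$. Put
$$
   \zeta=i\delta_{-2}+\zeta',\qquad g_k=e^{-\zeta'}u_{(k)},\qquad
   f_k=(u^{-1})_{(k)}\,e^{\zeta'}.
$$
All of these commute with $N_{-2}$. Hence
$\zeta\in\fh\cap\ker(\ad N)\cap\Lambda$, and (b) follows from (5.4). Part (e)
follows from (5.3) and (5.2b), since $e^{\pm\zeta'}=(u^{\pm1})_{(0)}$.

Let $\gamma$ be the right side of (c). By (5.4), $\gamma\in1+\Lambda$. By (b),
with $g_0=1$,
$$
   e^{-iyN}g(y)e^{iyN}
   =e^\zeta\sum_{j\ge0}\frac{(-i)^j}{j!}\sum_{k\ge j}(\ad N_0)^jg_k\,y^{j-k}.
$$
The sum over $j$ is finite, so this tends to $\gamma$ as $y\to\infty$. By (a), the
left side carries $\hat F$ to $F$, and hence
$\gamma.\hat F=e^{i\delta}.\hat F$. Thus $e^{-i\delta}\gamma-1$ is an element of
$\Lambda$ that preserves $\hat F$. It is therefore zero, which proves (c).
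\qed\enddemo

\demo{Proof of uniqueness} Let $\tilde g$, $\tilde\zeta$, $\tilde h$ be a second
solution. By (a), $F_o\in\M$, and $\rho(y)=h^{-1}\tilde h\in\HH$ fixes $F_o$.

We first work on $Gr^W$. There $\rho$ is an automorphism of polarized Hodge
structures, so it preserves types and is unitary for the Hodge metric. In the
equation
$$
   \rho^{-1}d\rho=\tilde h^{-1}d\tilde h-\rho^{-1}(h^{-1}dh)\rho ,
$$
the left side is of type $(0,0)$, while by (d) the right side has no component of
that type. So $\rho$ is constant on $Gr^W$. There
$y^{-H/2}\rho\,y^{H/2}=g^{-1}\tilde g$ converges to $e^{-\zeta}e^{\tilde\zeta}$.
Hence $\rho$ has no components of negative weight, and the limit is its component
of weight $0$. But the limit is $1$ plus terms of negative weight, because
$\ad H=\ad Y_M$ on each $gl(Gr^W_k)$. The limit is therefore $1$, and $\rho$ is
unipotent. Being unitary, $\rho=1$ on $Gr^W$.

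On $V$, it follows that $\rho-1$ lowers $W$ and is real modulo $\fz$, so it lies
in $\fp$. It also lies in $\ff$. By (3.5), $\rho=1$.
\qed\enddemo

\head \S 6.\quad Calculation of $\zeta$ \endhead

To an adapted series $a$ we attach the polynomial
$$
   \sigma a(x)=\sum_{n\ge0}\bigl[e^{-x\ad N_0}a_n\bigr]_{-n}
   =\sum_{k\ge0}\frac{(-x)^k}{k!}(\ad N_0)^ka_{(k)} .
$$
It takes values in $a_0+\Lambda$, and
$$
   \sigma(ab)=(\sigma a)(\sigma b),\qquad
   \sigma(Da)=2x\,\frac{d}{dx}\,\sigma a . \tag 6.1
$$
The first identity holds because $e^{-x\ad N_0}$ is an algebra automorphism that
preserves each $\A_n$, and $\A_n$ has no weights below $-n$. The second holds
because $D$ multiplies $t^n[a_n]_{2k-n}$ by $2k$.

\proclaim{Lemma 6.2} Let $a$ be an adapted series of type $(r,s)$ at $F_o$, with
$r,s\ge-1$. For $p,q\ge1$, the component of $\sigma a(x)$ in $gl(V)^{-p,-q}$
equals $(x-i)^{p+r}(x+i)^{q+s}$ times a constant endomorphism.
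\endproclaim

\demo{Proof} On this component, $\ad H=\ad Y_M-\ad Y$ acts by $-(p+q+r+s)$. So
only the term $n=p+q+r+s$ contributes to it, and its degree in $x$ is at most $n$
by (5.2a).

Since $F_o=e^{iN_0}.\hat F$, we have $e^{-i\ad N_0}a_n\in\hat F^rgl(V)$. The
coefficient of $(x-i)^m$ in $e^{-x\ad N_0}a_n$ therefore lies in
$\hat F^{r-m}gl(V)$, and has no component in $gl(V)^{-p,-q}$ when $m<p+r$. Thus
our polynomial is divisible by $(x-i)^{p+r}$. The same argument applied to
$\bar a$ shows that it is divisible by $(x+i)^{q+s}$. These two factors already
have total degree $n$.
\qed\enddemo

\proclaim{Theorem 6.3} The polynomial $\Gamma=\sigma u$ satisfies
$\Gamma(0)=e^{\zeta'}$ and $\Gamma(\pm i)=e^{\pm i\delta'}$. Moreover, there are
constants $\eta^{-p,-q}\in gl(V)^{-p,-q}$ such that
$$
   \Gamma^{-1}\frac{d\Gamma}{dx}
   =\sum_{p,q\ge1}(x-i)^{p-1}(x+i)^{q-1}\,\eta^{-p,-q}. \tag 6.4
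$$
\endproclaim

\demo{Proof} The value at $0$ is the definition of $\zeta'$, and the value at $i$
is (4.1c). By (3.4c), $\sigma$ annihilates every $\fz$-valued adapted series
without constant term. Applying this to $\bar u-u$, we see that $\Gamma$ has real
coefficients, which gives the value at $-i$.

Let $\alpha=u^{-1}Du$. By (6.1), $\sigma\alpha=2x\,\Gamma^{-1}d\Gamma/dx$. To find
the types of $\alpha$, note that $b(y)=e^{-iyN}h(y)$ carries $F_o$ to the fixed
filtration $F$. Hence $b^{-1}db/dy$ preserves $F_o$, and $b^{-1}Nb$ lies in
$F_o^{-1}gl(V)$. It follows that
$$
   h^{-1}\frac{dh}{dy}=b^{-1}\frac{db}{dy}+i\,b^{-1}Nb\in F_o^{-1}gl(V).
$$
By (5.5) and (3.4), $\alpha\in F_o^{-1}gl(V)$ as well. Since $\alpha\in\fp$, its
only possible types at $F_o$ are
$$
   (1,-1),\quad(-1,1),\quad(0,-1),\quad(-1,0),\quad(-1,-1).
$$
The last component lies in $\fz$ and is annihilated by $\sigma$.

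Fix $p,q\ge1$ and $m\in\{1,2\}$. Consider the part of $\sigma\alpha$ that lies in
$gl(V)^{-p,-q}$ and has eigenvalue $m-2$ under $\ad Y$. It comes from the types
$(m-1,-1)$ and $(-1,m-1)$. By (6.2) it equals
$$
   (x-i)^{p-1}(x+i)^{q-1}\bigl\{(x-i)^m\xi+(x+i)^m\xi'\bigr\}
$$
for constants $\xi$, $\xi'$. As $\sigma\alpha(0)=0$, the expression in braces
vanishes at $0$. It is therefore $2x\xi$ if $m=1$, and $-4ix\xi$ if $m=2$.
Dividing by $2x$ gives (6.4).
\qed\enddemo

\demo{Proof of Theorem {\rm (4.1)}, part {\rm (f)}} We use the Magnus expansion
[Ma]. If $\Gamma^{-1}d\Gamma/dx=B(x)$ is a polynomial with values in a nilpotent
associative algebra, then $\log(\Gamma(x_0)^{-1}\Gamma(x_1))$ is the sum of
$\int_{x_0}^{x_1}B\,dx$ and a fixed rational combination of iterated integrals of
Lie brackets of two or more values of $B$. For equation (6.4) and endpoints in
$\Q(i)$, this is a universal Lie polynomial in the $\eta^{-p,-q}$.

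Take the endpoints $-i$ and $i$. Since
$\Gamma(-i)^{-1}\Gamma(i)=e^{2i\delta'}$, we get
$$
   2i(\delta')^{-p,-q}=\beta_{p,q}\,\eta^{-p,-q}
   +\bigl(\text{brackets of the $\eta^{-p',-q'}$ with $p'<p$, $q'<q$}\bigr),
$$
where
$$
   \beta_{p,q}=\int_{-i}^{i}(x-i)^{p-1}(x+i)^{q-1}dx
   =(-1)^{p-1}(2i)^{p+q-1}\frac{(p-1)!\,(q-1)!}{(p+q-1)!}\ne0 .
$$
By induction on $p+q$, each $\eta^{-p,-q}$ is a universal Lie polynomial in the
$(\delta')^{r,s}$. Now take the endpoints $-i$ and $0$, and apply the
Campbell--Hausdorff formula to
$$
   e^{\zeta'}=e^{-i\delta'}\cdot\Gamma(-i)^{-1}\Gamma(0).
$$
This exhibits $\zeta'$ as a universal Lie polynomial $L$ in the
$(\delta')^{r,s}$.

It remains to replace $\delta'$ by $\delta$. Their difference $\delta_{-2}$ is of
type $(-1,-1)$ and commutes with all the components, so it can affect $L$ only
through the linear term of type $(-1,-1)$. Since
$\eta^{-1,-1}=(\delta')^{-1,-1}$, the coefficient of that term is
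$-i+\int_{-i}^0dx=0$. Hence $L$ takes the same value on the $\delta^{r,s}$ as on
the $(\delta')^{r,s}$, and $\zeta=i\delta_{-2}+L$.
\qed\enddemo

\Refs
\widestnumber\key{KNU}

\ref\key BP \by P. Brosnan and G. Pearlstein
\paper On the algebraicity of the zero locus of an admissible normal function
\jour Compos. Math. \vol 149 \yr 2013 \pages 1913--1962 \endref

\ref\key CKS \by E. Cattani, A. Kaplan and W. Schmid
\paper Degeneration of Hodge structures
\jour Ann. of Math. \vol 123 \yr 1986 \pages 457--535 \endref

\ref\key Go \by A. B. Goncharov
\paper Hodge correlators \paperinfo arXiv:0803.0297 \endref

\ref\key Ka \by M. Kapranov
\paper Real mixed Hodge structures \paperinfo arXiv:0802.0215 \endref

\ref\key KNU \by K. Kato, C. Nakayama and S. Usui
\paper $\SL(2)$-orbit theorem for degeneration of mixed Hodge structure
\jour J. Algebraic Geom. \vol 17 \yr 2008 \pages 401--479 \endref

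\ref\key KP \by A. Kaplan and G. Pearlstein
\paper Singularities of variations of mixed Hodge structure
\jour Asian J. Math. \vol 7 \yr 2003 \pages 307--336 \endref

\ref\key Ma \by W. Magnus
\paper On the exponential solution of differential equations for a linear
operator
\jour Comm. Pure Appl. Math. \vol 7 \yr 1954 \pages 649--673 \endref

\ref\key P \by G. Pearlstein
\paper $\SL_2$-orbits and degenerations of mixed Hodge structure
\jour J. Differential Geom. \vol 74 \yr 2006 \pages 1--67
\finalinfo Numbering as in the 2003 preprint, arXiv:math/0309439 \endref

\ref\key S \by W. Schmid
\paper Variation of Hodge structure: the singularities of the period mapping
\jour Invent. Math. \vol 22 \yr 1973 \pages 211--319 \endref

\ref\key Sch \by C. Schwarz
\paper Relative monodromy weight filtrations
\jour Math. Z. \vol 236 \yr 2001 \pages 11--21 \endref

\ref\key SS \by C. Sabbah and C. Schnell
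\paper Degenerating complex variations of Hodge structure in dimension one
\paperinfo arXiv:2206.08166 \endref

\ref\key SZ \by J. Steenbrink and S. Zucker
\paper Variation of mixed Hodge structure I
\jour Invent. Math. \vol 80 \yr 1985 \pages 489--542 \endref

\endRefs
\enddocument
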